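# MATROID BASE POLYTOPE DECOMPOSITION: A LOCAL CHARACTERIZATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $P(M)$ be the base polytope of a matroid $M$. Chatelain and Ramírez Alfonsín gave a sufficient condition for $P(M)$ to decompose into two matroid base polytopes. We give a necessary and sufficient combinatorial condition describing all decompositions, regular or not, of every $P(M)$ into any number of pieces. It shows that compatible decompositions of the faces of dimension at most four always extend, uniquely, to $P(M)$, and that four is best possible. We then classify the decompositions of ternary matroids, which turn out to be regular. Finally, we construct a matroid, representable over $GF(5)$, whose polytope is decomposable but has no nontrivial regular decomposition.

## 1. INTRODUCTION

Our matroid terminology follows [16]. Let $M$ be a matroid of rank $r$ on a set $E$ of $n$ elements, with set of bases $\mathcal B(M)$. Its *base polytope* $P(M)\subset\mathbb R^E$ is the convex hull of the incidence vectors of the bases. The faces of $P(M)$ are again base polytopes, and $\dim P(M)$ is $n$ minus the number of connected components of $M$. A *decomposition* is an expression
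$$P(M)=\bigcup_{i=1}^t P(M_i)$$
in which the *pieces* $P(M_i)$ are distinct base polytopes of dimension $\dim P(M)$, any two of which meet in a common, possibly empty, face. It is *trivial* if $t=1$, a *hyperplane split* if $t=2$, and *regular* if it is induced by a height function on the vertices. We call $P(M)$ *decomposable* if it has a nontrivial decomposition. As in [1], we call $M$ *rigid* if $P(M)$ has no nontrivial regular decomposition.

Chatelain and Ramírez Alfonsín [5] constructed a hyperplane split from each *good partition* of $E$, and proved that binary matroids have no hyperplane split. They later treated sequences of splits [6]. Kim [14] characterized the case $t=2$. Kapranov [12] described the decompositions in rank two, and Kashiwabara [13] studied rank three.

For arbitrary $t$, the regular decompositions are those induced by the valuations of Dress and Wenzel [7, 17]. Baker, Lorscheid and Zhang [3] showed that valuations can be glued from small minors. Herrmann, Jensen, Joswig and Sturmfels [11] attached an *abstract tree arrangement* to each decomposition for a uniform matroid of rank three. They proved that the arrangements carrying a metric correspond to the regular decompositions, and that nonregular decompositions exist. Olarte, Panizzut and Schröter [15] showed that a decomposition is determined by its restriction to the 3-dimensional faces, and that binary matroids are indecomposable.

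These results do not say which local data come from a decomposition when no height function is available. We answer this question for all matroids in Section 2 (Theorem 1). In particular, every abstract tree arrangement comes from a decomposition. In Section 3 we list all decompositions for ternary matroids. In Section 4 we show that a rigid matroid can have a decomposable polytope, so valuations do not detect decomposability.

## 2. DECOMPOSITION

We write $Jab$ for $J\cup\{a,b\}$, $x(A)$ for $\sum_{i\in A}x_i$, and $U_{r,n}$ for the uniform matroid of rank $r$ on $n$ elements. For a base $B$ and $U\subseteq E$, let $M[B,U]$ be the minor on $U$ obtained by contracting $B\setminus U$ and deleting the other elements outside $U$. All minors are taken in this form. We identify the bases of $M[B,U]$ with the bases of $M$ that agree with $B$ outside $U$, so its polytope is a face of $P(M)$.

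A *quartet* $(J;a,b,c,d)$ consists of an $(r-2)$-set $J$ and four further elements. Its *diagonals* in $M$ are those of the pairs
$$\{Jab,Jcd\},\qquad\{Jac,Jbd\},\qquad\{Jad,Jbc\}$$
that consist of two bases of $M$. By the exchange axiom there are 0, 2 or 3 of them. A quartet with three diagonals is a $U_{2,4}$ minor, and we call it an *octahedron*.

A *valuation* is a function $\nu:\mathcal B(M)\to\mathbb R$, extended by $-\infty$ to nonbases, such that in each quartet the maximum of $\nu(B)+\nu(B')$ over the three pairs is attained at least twice. Let $\sigma(\nu)$ be the set of diagonals attaining the maximum of their quartet. To *rescale* $\nu$ is to add an affine function to it. Valuations are exactly the height functions whose upper hull induces a decomposition [15, 17]. In particular, the bases maximizing a valuation form a matroid.

Let $\sigma$ be a set of diagonals of $M$, whose members we call *tight*. We say that $\sigma$ is *admissible* if it has the following properties.

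(P1) On every minor with at most five elements, $\sigma$ agrees with $\sigma(\nu)$ for some valuation $\nu$ of that minor.

(P2) In every minor isomorphic to $U_{2,4}\oplus U_{1,2}$, exchanging the two parallel elements preserves tightness.

No compatibility is required between the valuations in (P1). Admissibility passes to minors and, by complementing bases, to the dual. A *cell* of $\sigma$ is a matroid $N$ on $E$, with $\mathcal B(N)\subseteq\mathcal B(M)$, such that in every quartet having a diagonal in $N$, the diagonals in $N$ are exactly the tight ones. If $N$ is a cell and $B\in\mathcal B(N)$, then $N[B,U]$ is a cell of $M[B,U]$.

For a decomposition $\mathcal D$, let $\sigma(\mathcal D)$ be the set of diagonals contained in some piece. Our main result is the following.

**Theorem 1.** *For every matroid $M$, the map $\mathcal D\mapsto\sigma(\mathcal D)$ is a bijection from the decompositions of $P(M)$ onto the admissible sets. The pieces corresponding to $\sigma$ are the polytopes of its cells that have dimension $\dim P(M)$. In particular, $P(M)$ is decomposable if and only if some admissible set omits a diagonal.*

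Injectivity is the result of [15] mentioned above; the new part is surjectivity.

**Example 1:** For the split along $x(E_1)=k$ given by a good partition $(E_1,E_2)$ of [5], the omitted diagonals are those whose ends lie strictly on opposite sides of the hyperplane. A binary matroid has no octahedron, so it has only one admissible set and its polytope is indecomposable.

In Sections 2.1 and 2.2 we fix an admissible set $\sigma$.

### 2.1. Small minors

We write $ab|cd$ *at* $J$ if the tight diagonals of $(J;a,b,c,d)$ are exactly $\{Jac,Jbd\}$ and $\{Jad,Jbc\}$. Duality preserves the symbol $ab|cd$. In a five-element minor the four elements determine $J$, and we omit it. The next lemma extends familiar rules for the quartets of a tree.

**Lemma 1.** *The following hold in a minor on $\{a,b,c,d,z\}$.*

(i) *If $ab|cz$ and $ab|dz$, then $ab|cd$.*

(ii) *If $ab|cd$ and $bc|dz$, then $ab|cz$ and $ab|dz$.*

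(iii) *If the rank is two and $z$ is not a loop, then the matroid and the tight diagonals of the four quartets containing $z$ determine those of the fifth.*

*Proof.* By duality we may assume that the rank is two. Take $\nu$ from (P1) and write $xy$ for its value on $\{x,y\}$.

(i) Rescale so that $ac=bc=ad=bd=az=bz=0$. Then $ab+cz<0$ and $ab+dz<0$. The quartet $a,c,d,z$ gives $cd\le\max(cz,dz)$, so $ab+cd<0$.

(ii) Rescale so that $bc=bd=cd=ac=bz=0$. Then $ad=cz=0$, $ab<0$ and $dz<0$. The quartet $a,b,c,z$ forces $az=0$, and both conclusions follow.

(iii) This is clear if one of $a,b,c,d$ is a loop or is parallel to $z$. Otherwise rescale so that $az=bz=cz=dz=0$. On each triple from $\{a,b,c,d\}$ the largest of the three values occurs at least twice, and the data tell us where. It thus suffices to show that a diagonal $\{ab,cd\}$ is not tight if and only if $ab<\min(ac,ad)$ or $cd<\min(ac,bc)$.

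If $ab<\min(ac,ad)$, then $bd=ad$ and $cd\le\max(ac,ad)$, so $ab+cd<ac+bd$. Conversely, suppose that the diagonal is not tight and, by symmetry, that $ab\le cd$. If $ac\le ab$, then $bc\le ab$ and $bd\le cd$, so $ac+bd\le ab+cd$, a contradiction. Hence $ab<ac$, and likewise $ab<ad$. □

**Lemma 2.** *Let $|S|=r-3$ and let $1,2,3,4,g,h$ be distinct elements outside $S$. Suppose that $34|gh$ at $S1$ and at $S2$, and that $12|gh$ at $S3$ and at $S4$. Then exchanging $g$ and $h$ carries the tight diagonals of $(Sg;1,2,3,4)$ to those of $(Sh;1,2,3,4)$.*

*Proof.* Let $L$ be the rank three minor on these six elements and let $Z=\{1,2,3,4\}$. For $i\in Z$ take a valuation $\nu_i$ of $L/i$ from (P1), rescaled to vanish on the two given tight diagonals.

Case 1) Some $\nu_i$ is not invariant under exchanging $g$ and $h$. By symmetry assume $\nu_1(2h)>\nu_1(2g)$. Then $2g|h3$ at $S1$. Since $12|gh$ at $S3$, Lemma 1(ii) in $L\setminus4$ gives $12|g3$ at $Sh$ and $12|h3$ at $Sg$. The same holds with $4$ in place of $3$. By Lemma 1(i), $12|34$ at both $Sh$ and $Sg$.

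Case 2) All $\nu_i$ are invariant. The exchange is then an isomorphism $L\setminus h\to L\setminus g$ which preserves tightness in the quartets at $Si$, $i\in Z$. If $Z$ spans $L$, the conclusion follows from Lemma 1(iii) applied to the duals.

So the lemma holds whenever $Z$ spans $L$. Its statement is self-dual, so it also holds whenever $\{g,h\}$ is independent in $L$. In the remaining case $L=(L|Z)\oplus U_{1,2}$. Then either (P2) applies, or each of the two quartets has just two diagonals, both tight. □

### 2.2. Extending a cell

The *fundamental graph* $G(N,B)$ joins a *row* $b\in B$ to a *column* $c\notin B$ when $B-b+c$ is a base of $N$. The minor $N[B,U]$ is connected if and only if $U$ induces a connected subgraph. Here one-element matroids count as connected. In a connected graph, every proper connected vertex set lies in a connected set missing exactly one vertex.

To *pivot* on an edge $bc$ is to replace $B$ by $B-b+c$. No quartet has exactly one diagonal, so the adjacency of a row $y\ne b$ and a column $z\neq c$ can change only if $yc$ and $bz$ are edges. In that case, nonadjacent $y,z$ become adjacent. We use two consequences, in the manner of Gerards [9].

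* A vertex adjacent to neither $b$ nor $c$ keeps its neighbours.
* Pivoting on an edge $x_ix_{i+1}$ of an induced path $x_0\dots x_k$, with $0<i<k-1$, *shortens* it to the induced path $x_0\dots x_{i-1}x_{i+2}\dots x_k$.

**Proposition 1.** *Let $e$ be neither a loop nor a coloop of $M$, and let $N$ be a connected cell of $M\setminus e$. Then there is exactly one connected cell $N^+$ of $M$ with $N^+\setminus e=N$.*

Here $N^+$ is connected exactly when $e$ is not a loop of $N^+$. If $e$ is a loop of $M$, we let $N^+$ be $N$ with the loop $e$ added. The proof needs three lemmas.

**Lemma 3.** *Uniqueness holds in Proposition 1, and existence holds for $n\le5$.*

*Proof.* Let $N'$ and $N''$ be two such cells. Attach their two columns $e$ to $G(N,B)$ and shorten a shortest path between these columns until they have a common neighbour. This gives a hyperplane of $N$ that spans $e$ in neither extension.

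We use Tutte's path theorem [19]: since $N$ is connected, any two hyperplanes not spanning $e$ in $N'$ are joined by a sequence of such hyperplanes in which consecutive ones meet in a flat of corank two lying in a third hyperplane. Write these three hyperplanes as $\mathrm{cl}(Ja)$, $\mathrm{cl}(Jb)$ and $\mathrm{cl}(Jc)$. Both $\{Jae,Jbc\}$ and $\{Jbe,Jac\}$ are diagonals in $N'$, hence tight. So if $Jae$ is a base of $N''$, then so is $Jbe$. Thus $\mathcal B(N')\subseteq\mathcal B(N'')$, and equality follows by symmetry.

For $n\le5$ we have $\sigma=\sigma(\nu)$. Suppose that $N$ consists of the maximizers of a rescaling of $\nu$ on $M\setminus e$. Rescale $e$ so that the maximum over the bases containing $e$ has the same value. The maximizers now form a connected cell extending $N$. By uniqueness, duality and induction on the number of elements, every connected cell is such a set of maximizers. So the supposition always holds. □

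Now let $n\ge6$, and assume Proposition 1 for all matroids with fewer elements. For each proper connected minor $L=N[B,U]$ we have the cell $L^+$ of $M[B,U+e]$. Let $X(L)$ be the family of $r$-sets that contain $e$ and agree with $B$ outside $U+e$. Let $Y(L)\subseteq X(L)$ consist of the bases of $L^+$ containing $e$. By uniqueness,
$$Y(L)\cap X(L')\in\{\emptyset,\,Y(L')\}\quad\text{for every connected minor }L'\text{ of }L.\tag{1}$$

Suppose that $K=N/f$ is connected and $Y(K)\neq\emptyset$. Call a proper connected minor $K'=K[B,U]$ *relevant* if $N[B,U+f]$ is connected and $Y(K)\cap X(K')\ne\emptyset$. Equivalently, $U$ contains a neighbour of $f$ in $G(N,B)$ and a neighbour of $e$ in $G(K^+,B)$. A relevant minor is *good* if $e$ is parallel to $f$ in $N[B,U+f]^+$, that is, if $Y(N[B,U+f])\cap X(K')=\emptyset$. Otherwise it is *bad*.

**Lemma 4.** *The relevant minors of $K$ are all good or all bad.*

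*Proof.* We work in the union of $G(N,B)$ and $G(K^+,B)$. By (1), two relevant minors, one a minor of the other, have the same type.

By shortening, every relevant minor has a relevant minor on an edge $\{b,c\}$, with $b$ a row. This edge is good exactly when $\{Jef,Jbc\}$ is not tight, where $J=B-b-f$. Hence the types are unchanged if we dualize and interchange the roles of $(e,N)$ and $(f,K^+)$.

Suppose that both types occur. Then both occur among the minors missing a single element of $K$. For each element $v$, one of $K/v$ and $K\setminus v$ is connected [16, Theorem 4.3.1]. A connected $K/v$ is relevant unless $v$ is parallel to $e$ in $K^+$, which happens for at most one such $v$. Dually, at most one connected $K\setminus v$ is not relevant. Since $K$ has at least four elements, we can therefore choose a good and a bad minor missing different single elements. They have a common base. Let $w$ be the element missing from the bad one.

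Among the bases $B$ of this bad minor and the good minors $K[B,U]$, minimize $|U|$. Then $U$ is an induced path, and only its first vertex is adjacent to $e$ and only its last to $f$. If $|U|\ge4$, pivoting on an end edge of $U$ avoiding $w$ gives a smaller choice. So $U$ is an edge $\{b,c\}$, and $w\in U$ because $U$ is good. By duality assume that $w=c$ is the column, so $K\setminus c$ is bad.

In $G(K,B)-c$ take a shortest path $P=x_1\dots x_k$ from $x_1=b$ to a neighbour of $f$. It is bad. The connected set $P+c$ contains both types, so it is the whole ground set of $K$. Thus $k\ge4$ is even, the neighbours of $f$ are $c$ and $x_k$, and $K\setminus x_k$ is good.

Case 1) $k\ge6$. Pivot on $x_3x_4$. The vertices $b$ and $f$ keep their neighbours. So $\{b,c\}$ is still relevant, and it is good since it is a minor of $K\setminus x_k$. The shortened path is relevant, and it is bad since it is a minor of $K\setminus c$. Their union is a proper connected set, a contradiction.

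Case 2) $k=4$. Write $P=b,x,b',c'$. Then $N$ is simple of rank three, the sets $\{b,x,b'\}$ and $\{f,b',c'\}$ are lines, and $c$ lies on neither line. Call an element $y\neq f$ *marked* if $N/y$ is connected and $e$ is parallel to $f$ in $(N/y)^+$. If $L=N\setminus z$ and $L/y$ are connected, then (1) gives two rules.

* If $e$ is parallel to $f$ in $L^+$, then $y$ is marked.
* If $y$ is marked, then $e\in\mathrm{cl}\{f,y\}$ in $L^+$. So two such marked elements, not collinear with $f$, force $e$ to be parallel to $f$ in $L^+$.

The first rule for $N\setminus c'$ marks $b'$, $c$, and those of $b,x$ that are off the line $fc$. If $b$ is on this line, then $N\setminus x$ consists of the lines $\{f,b,c\}$ and $\{f,b',c'\}$, and the second rule followed by the first marks $b$. The same argument applies to $x$. So $b$ and $x$ are marked. The second rule for $N\setminus c$ now shows that $K\setminus c$ is good, a contradiction. □

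A *side* of $N$ is a connected minor of the form $N\setminus v$ or $N/v$.

**Lemma 5.** *There is a nonempty union $Y$ of families $Y(L)$, taken over some sides $L$, such that $Y\cap X(L)\in\{\emptyset,Y(L)\}$ for every side $L$.*

*Proof.* Two sides $L,L'$ missing different elements are *adjacent* if performing both removals gives a connected minor $L\wedge L'$ of each. In this case we say that $L$ *beats* $L'$ if $X(L\wedge L')$ meets $Y(L')$ but not $Y(L)$. Then $e$ is not a loop of $L^+$, but becomes one when the element $f$ missing from $L'$ is removed. Hence $L'=N/f$, and $L\wedge L'$ is a good relevant minor of $L'$. Lemma 4 gives:

$(*)$ A beaten side $L'$ is beaten by every adjacent side $L''$ for which $Y(L')$ meets $X(L'\wedge L'')$.

Let $Y$ be the union of $Y(L)$ over the unbeaten sides. We show that

(i) $Y\ne\emptyset$;

(ii) for $I+e\in Y$, the sides $L$ with $I+e\in X(L)$ are connected through adjacent pairs $L,L'$ with $I+e\in X(L\wedge L')$;

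(iii) all these sides are unbeaten and have $I+e\in Y(L)$.

The lemma follows from (i) and (iii).

(i) As $e$ is not a loop of $M$, some side has nonempty $Y(\cdot)$. We are done unless it is a side $N/f$ beaten by some $L$. Then $Y(L)\neq\emptyset$, so we are done unless $L=N/g$ is beaten too.

In that case $A=N/f/g$ is connected, and it contains neighbours of $f$ and $g$ in $N$ and a neighbour of $e$ in $(N/f)^+$. Shorten a shortest path from $f$ to $g$ through $A$ until a column $c$ is adjacent to both. Then shorten a shortest path from $e$ to $c$ through $A$, pivoting at the end near $e$, until a row $b$ of $A$ is adjacent to $e$ and $c$. During this second step $c$ keeps its neighbours.

Now $\{g,b,c\}$ is relevant in $N/f$. Also $\{f,b,c\}$ is relevant in $N/g$, because $e$ is parallel to $f$ in $L^+$. Both are good by Lemma 4. So $e$ is parallel to both $f$ and $g$ in $N[B,\{f,g,b,c\}]^+$, which is impossible since $f,g\in B$.

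(ii) Each side in question has $N[I+b,\{b\}]$ as a minor for some base $I+b$ of $N$. For two choices $b,b'$, the minor $N[I+b,\{b,b'\}]$ is connected, so it is a minor of a side. We may therefore fix $b$ and $G=G(N,I+b)$. We must join any two non-cut vertices $v,w\ne b$ by a sequence of such vertices in which removing two consecutive ones leaves $G$ connected.

Suppose that $G-v-w$ is disconnected. Each component has neighbours of both $v$ and $w$. Take a component $D$ not containing $b$, and a vertex $u\in D$ farthest from $w$ in $G[D+w]$. Then $G-v-u$ and $G-u$ are connected. The component of $b$ is larger in $G-u-w$ than in $G-v-w$, so we finish by induction.

(iii) Let $L$ be unbeaten, with $I+e\in Y(L)\cap X(L\wedge L')$. Since $L$ is unbeaten and by (1), we must show that $L'$ also contains this set. As $L'$ does not beat $L$, the family $Y(L')$ meets $X(L\wedge L')$, so $I+e\in Y(L')$ by (1). As $L$ does not beat $L'$, the side $L'$ is unbeaten by $(*)$. Now apply (ii). □

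*Proof of Proposition 1.* Let $\mathcal B^+=\mathcal B(N)\cup Y$. We show that

(i) $\mathcal B^+$ satisfies the cell condition in the quartets $(J;a,b,c,e)$;

(ii) $\mathcal B^+$ is the set of bases of a matroid $N^+$;

(iii) $N^+$ satisfies the cell condition in the quartets $(Se;a,b,c,d)$.

This suffices, since all other quartets belong to $M\setminus e$.

(i) Let $Jae\in Y$ and $B=Jbc\in\mathcal B(N)$. In $G=G(N,B)$ the column $a$ is adjacent to $b$ or $c$, say to $b$. If a proper connected set contains $a,b,c$, the quartet belongs to $L^+$ for a side $L$, and Lemma 5 applies.

Otherwise $\{a,b\}$ and a shortest path from it to $c$ cover $G$. So $G$ is a path on at least five vertices, with first edge $\{a,b\}$ and last vertex $c$. Its third vertex $x$ is not adjacent to $c$. The elements $a,b$ are parallel or in series in $N$, so exchanging them is an automorphism. Hence both deletions, or both contractions, of $a$ and $b$ are sides.

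The minor $N[B,\{a,b,x,c\}]$ has $c$ as a coloop, and has three bases $Jac$, $Jbc$ and $Ic$. One of the two sides contains $Jac$ and $Ic$, and the other contains $Ic$ and $Jbc$. Apply Lemma 5 first to the quartet with diagonal $\{Jae,Ic\}$, and then to the one with diagonal $\{Ie,Jbc\}$. We obtain $Ie\in Y$, then $Jbe\in Y$, together with $ce|ax$ and $ce|bx$ in $M[B,\{a,b,x,c,e\}]$. Lemma 1(i) gives $ce|ab$ at $J$. Since $Jab\notin\mathcal B(N)$, this is the cell condition.

(ii) A quartet with a diagonal has at least two tight ones. So (i) shows that if $Jae\in Y$ and $Jbc\in\mathcal B(N)$, then $\{Jbe,Jac\}$ or $\{Jce,Jab\}$ is contained in $\mathcal B^+$.

Taking $\mathrm{cl}(Jb)=\mathrm{cl}(Ja)$, we see that whether $I+e\in Y$ depends only on the hyperplane spanned by $I$. Taking three distinct hyperplanes through $\mathrm{cl}(J)$, we see that the hyperplanes with $I+e\notin Y$ form a linear subclass. Thus $\mathcal B^+$ is the set of bases of the corresponding single-element extension [16, Section 7.2].

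(iii) Let $Sabe,Scde\in Y$.

Case 1) $Sabcd$ spans $N$. We may assume that $B=Sabc\in\mathcal B(N)$. Take $\nu$ from (P1) on $M[B,\{a,b,c,d,e\}]$. For each row $y\in\{a,b,c\}$ adjacent to $d$ or $e$ in $G(N^+,B)$, put
$$\rho_y=\nu(B-y+d)-\nu(B-y+e)\in[-\infty,\infty].$$
If $yd$ and $y'e$ are edges and $y\neq y'$, then (i) gives $\rho_y\ge\rho_{y'}$, with equality exactly when $ye$ and $y'd$ are edges too. So some real number lies strictly below $\rho_y$ for rows adjacent only to $d$, equals it for rows adjacent to both, and lies strictly above it for rows adjacent only to $e$.

We can therefore rescale so that $\nu(B)=0$ and all $\nu(B-y+z)\le0$, with equality exactly on the edges $yz$. Every other base of this minor forms a diagonal with $B$ in a quartet covered by (i). Hence $\nu\le0$, and its zeros are the bases of $N^+$ in this minor. The cell condition follows.

Case 2) $Sab$ and $Scd$ span the same hyperplane of $N$. Choose $g$ outside it. For $x,y\in\{a,b,c,d\}$, the set $Sxye$ is a base of $N^+$ if and only if $Sxyg$ is a base of $N$. These pairs $xy$ include a 4-cycle. For any two consecutive edges $xy,xz$ of that cycle, (i) gives $yz|ge$ at $Sx$. By Lemma 2, the cell condition at $Sg$, which holds in $N$, transfers to $Se$. □

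### 2.3. From cells to pieces

Let $\varphi$ be a linear combination of indicator functions of polytopes of connected rank $r$ matroids on $E$, regarded as a function on the hyperplane $x(E)=r$. It is constant on each chamber cut out by the hyperplanes $x(F)=k$, where $\emptyset\neq F\subsetneq E$ and $k\in\mathbb Z$. Its *jump* across such a hyperplane is the difference of its values on the two sides of a generic point of the hyperplane.

**Lemma 6.** *If $n\ge2$ and $\varphi$ has no jump across the hyperplanes $x_e=0$ and $x_e=1$, $e\in E$, then $\varphi=0$ almost everywhere.*

*Proof.* We use induction on $n$. Since $\varphi$ has bounded support, it suffices to show that its jump $\psi$ across each hyperplane $x(F)=k$ vanishes. We do this by a second induction, on $|F|$. The case $|F|=1$ is the hypothesis.

Let $|F|\ge2$, $e\in F$ and $j\in\{0,1\}$. Only three of our hyperplanes pass through a generic point of $\{x_e=j,\ x(F)=k\}$, namely $x_e=j$, $x(F-e)=k-j$ and $x(F)=k$. There is no jump across the first two. So near this point $\varphi$ is constant on each side of the third, and $\psi$ has no jump across $x_e=j$.

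If the polytope of a connected matroid has a facet in $x(F)=k$, this facet is $P(N_1)\times P(N_2)$ with $N_1,N_2$ connected matroids on $F$ and $E\setminus F$. Hence, once generic coordinates outside $F$ are fixed, $\psi$ satisfies the hypotheses of the lemma on the ground set $F$. Thus $\psi=0$ almost everywhere. □

*Proof of Theorem 1.* The diagonals of a quartet have a common midpoint. A base polytope containing this point contains a diagonal of the quartet, because a rank two matroid on four elements with no two disjoint bases has a loop or a coloop.

(*Necessity*) Let $\mathcal D$ be a decomposition. If two pieces contain diagonals of the same quartet, their common face contains the midpoint, and hence both diagonals. So every piece satisfies the cell condition for $\sigma(\mathcal D)$.

The decomposition restricts to each face of $P(M)$. For $U_{2,4}\oplus U_{1,2}$ the pieces have the form $P(N_1\oplus U_{1,2})$, which gives (P2).

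For (P1), duality reduces us to a loopless minor of rank two. A common facet of two pieces is then loopless and disconnected. So it is the polytope of a direct sum of two uniform matroids of rank one, and it is the entire section by a hyperplane $x(A)=1$. The restricted decomposition is therefore induced by $\nu=-\sum_A|x(A)-1|$, summed over these hyperplanes (compare [12]). By concavity, the diagonals lying in its pieces are those of $\sigma(\nu)$.

(*Sufficiency*) Let $\sigma$ be admissible. We show by induction on $n$ that its cells of full dimension form a decomposition. The case $n\le1$ is trivial.

Suppose that $M=M_1\oplus M_2$. By (P2) and the connectivity of the base graph, the restriction of $\sigma$ to either summand does not depend on the base chosen in the other. A quartet using elements of both summands has at most two diagonals. So the cells of full dimension are the direct sums of those of $M_1$ and $M_2$, and induction applies.

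Now let $M$ be connected, and put
$$\varphi=\sum_{N\text{ a connected cell}}\mathbf 1_{P(N)}-\mathbf 1_{P(M)}.$$
The polytope $P(N)$ has a facet in $x_e=0$ exactly when $N\setminus e$ is connected. By Proposition 1, every connected cell of $M\setminus e$ occurs exactly once in this way. By induction these cells decompose $P(M\setminus e)$ if $M\setminus e$ is connected, and otherwise there are none. So $\varphi$ has no jump across $x_e=0$, and dually none across $x_e=1$. By Lemma 6, the polytopes $P(N)$ cover $P(M)$ and have disjoint interiors.

Suppose that facets $P(N_1)\times P(N_2)$ and $P(N_1')\times P(N_2')$ of two of these polytopes lie in the same hyperplane, and that their relative interiors meet. The intersection of two base polytopes has integral vertices [8], so $N_2$ and $N_2'$ have a common base. Hence $N_1$ and $N_1'$ are connected cells of the same proper minor of $M$, and their interiors meet. By induction $N_1=N_1'$. Likewise $N_2=N_2'$, so the facets coincide.

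A standard argument (compare [10]) now shows that the polytopes meet in common faces. Following a generic segment near a point $x$, we can join any two polytopes containing $x$ through common facets containing $x$. So they all have the same smallest face containing $x$. For $x$ in the relative interior of $P(N)\cap P(N')$, this face is $P(N)\cap P(N')$.

We have obtained a decomposition $\mathcal D$. The midpoint of each diagonal of $M$ lies in a piece, and this piece is a cell, so $\sigma(\mathcal D)=\sigma$. Finally, if $\sigma(\mathcal D')=\sigma$, then the pieces of $\mathcal D'$ are cells of $\sigma$, and so $\mathcal D'=\mathcal D$. □

**Corollary 1.** *Any decompositions of the faces of $P(M)$ of dimension at most four, compatible under restriction, extend to a unique decomposition of $P(M)$.*

*Proof.* They define a set $\sigma$ of diagonals. The minors in (P1) and (P2) give faces of dimension at most four, so $\sigma$ is admissible. Apply Theorem 1 to $M$, and its injectivity to each face. □

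### 2.4. Uniform matroids

Our trees have no vertices of degree two. Up to rescaling, the valuations of $U_{2,n}$ are the path-length functions of trees with leaf set $E$ and positive edge lengths. The valuation determines the tree and the lengths of its inner edges [18]. We have $ab|cd$ exactly when an inner edge separates $a,b$ from $c,d$.

**Example 2:** Split one octahedron of $P(U_{2,5})$ and leave the other proper faces whole. This does not extend to $P(U_{2,5})$, because an inner edge of a tree with five leaves splits three octahedra. So four cannot be replaced by three in Corollary 1.

For $n\ge5$, an *abstract tree arrangement* [11] consists of trees $T_i$ with leaf sets $E-i$, $i\in E$, such that for every 5-set $F$ the trees $T_i|(F-i)$, $i\in F$, are restrictions of one tree with leaf set $F$.

**Corollary 2.** *For $n\ge5$, the decompositions of $P(U_{3,n})$ are in bijection with the abstract tree arrangements.*

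*Proof.* A decomposition gives a tree on each contraction $U_{3,n}/i$, since decompositions in rank two are regular. A family of such trees is determined by its tight diagonals. For these diagonals, (P1) is automatic on minors of rank two and is the arrangement condition on minors of rank three. Property (P2) is vacuous. □

## 3. TERNARY MATROIDS

If two elements are parallel or in series, every valuation can be rescaled to be invariant under exchanging them. So, by (P1), such an exchange in a five-element minor preserves tightness.

Call two octahedra, and their corresponding diagonals, *linked* if they are related by such an exchange or by the exchange in (P2). The equivalence relation generated by linking divides the octahedra into *blocks* and their diagonals into *classes*. A class meets all octahedra of its block in the same number of diagonals, and we call it *simple* if this number is one. A block has three, one or no simple classes.

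**Theorem 2.** *Let $M$ have no minor isomorphic to $U_{2,5}$ or $U_{3,5}$; for instance, let $M$ be ternary. The decompositions of $P(M)$ correspond bijectively to the choices of at most one simple class in each block, and all of them are regular. Their number is $4^a2^b$, where $a$ and $b$ count the blocks with three simple classes and with one simple class, respectively.*

The valuations of these matroids are known from the work of Baker and Lorscheid [2]. The theorem shows that they account for all decompositions.

*Proof.* A five-element minor containing an octahedron is $U_{2,4}$ with a loop, a coloop, a parallel element or a series element added. So $\sigma$ is admissible exactly when the omitted diagonals form a union of classes with at most one diagonal in each octahedron. Theorem 1 gives the bijection and the count.

For regularity we use [3, Theorem B] over the tropical hyperfield. It states the following. Suppose that a valuation, up to rescaling, is given on each minor isomorphic to $U_{2,4}$, $U_{2,5}$, $U_{3,5}$, a one-element series or parallel extension of $U_{2,4}$, $U_{2,4}\oplus U_{1,2}$, $F_7$ or $F_7^*$. If these are compatible with taking minors, then they come from a valuation of $M$.

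Given an admissible $\sigma$, assign to each octahedron a valuation whose sum is $0$ on the tight diagonals and $-1$ on the omitted diagonal, if there is one. This valuation is unique up to rescaling. Linked octahedra receive corresponding valuations, so these extend compatibly to the other listed minors of $M$; on $F_7$ and $F_7^*$ we take zero. The resulting valuation $\nu$ of $M$ has $\sigma(\nu)=\sigma$. By Theorem 1 it induces the given decomposition. □

## 4. RIGID MATROIDS

**Theorem 3.** *There is a rigid matroid $M$ of rank 6 on 22 elements, representable over $GF(5)$, such that $P(M)$ is decomposable.*

We use complete quadrangles, as in Desargues' involution theorem, to impose symmetries on a tree. A decomposition needs only combinatorial symmetries, while a valuation needs isometries.

Let $V=GF(5)^2$. Let $C=\{1,\dots,6\}$ label vectors of $V$ with slopes $1,2,0,\infty,3,4$, in this order. Consider the following involutions $\iota_g$ of subsets $D_g\subseteq C$, and the following quadrangles in $V$.

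| $g$ | $D_g$ | $\iota_g$ | $p_1,\ p_2,\ p_3,\ p_4$ |
|---|---|---|---|
| 1 | $123456$ | $(15)(26)(34)$ | $(4,0),(1,0),(0,1),(0,2)$ |
| 2 | $12456$ | $(16)(25)(4)$ | $(0,1),(0,4),(1,2),(1,3)$ |
| 3 | $12345$ | $(15)(24)(3)$ | $(0,0),(3,0),(0,1),(1,1)$ |
| 4 | $1235$ | $(12)(3)(5)$ | $(0,0),(2,0),(1,3),(3,3)$ |

For fixed $g$, let $d_{ij}\in C$ be the direction of $p_i-p_j$, and write $\{i,j,k,l\}=\{1,2,3,4\}$. Computing the slopes shows that the three sets $\{d_{ij},d_{kl}\}$ are the three orbits of $\iota_g$.

Let $M$ be represented in $V\oplus GF(5)^4$ by $C$ and the four sets $W_g=\{w_1,\dots,w_4\}$, where $w_i=(p_i,\varepsilon_g)$ and $\varepsilon_g$ is the $g$th unit vector. Each $W_g$ is a cocircuit, and each $\{w_i,w_j,d_{ij}\}$ is a circuit.

Let $T_0$ be the tree on $C$ whose inner edges give the splits $12|3456$, $123|456$ and $1234|56$. Each $\iota_g$ is an automorphism of $T_0|D_g$. With edge lengths the situation is different.

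**Lemma 7.** *Let $T$ be a tree on $C$ with positive edge lengths. If each $\iota_g$ is an automorphism of $T|D_g$ preserving the lengths of inner edges, then $T$ is a star.*

*Proof.* Let $Q=T|\{1,2,5,6\}$. If $Q$ is a star, regard its centre as an inner edge of length zero. The point where $4$ attaches to $Q$ is fixed by $\iota_2$, so it lies on the closed inner edge. Its image under $\iota_1$ is the point where $3$ attaches.

Suppose that $Q$ is $16|25$. Since $\iota_4$ excludes $13|25$, the leaf $3$ attaches at the end carrying $2$ and $5$, and so $4$ attaches at the other end. The only split of $T|D_3$ is then $14|235$, which is not invariant under $\iota_3$.

In all other cases $\iota_2$ fixes only the midpoint of the inner edge, so $3$ and $4$ both attach there. Since $\iota_4$ excludes $15|23$, the tree $Q$ is a star or $12|56$. The only possible splits of $T|D_3$ are $12|345$ and $34|125$. Their images under $\iota_3$ are not among these, so neither occurs. Hence $T$ is a star. □

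*Proof of Theorem 3.* (*Decomposability*) For each $g$ separately, choose positive lengths on $T_0$ giving all edges of $T_0|D_g$ length one. The path-length function $\delta=\delta_g$ is then $\iota_g$-invariant on $D_g$. Put $\delta(c,c)=-\infty$. By invariance, $\lambda_{ij}=\delta(d_{ik},d_{jk})$ does not depend on the choice of $k$. On the bases of $M_g=M|(C\cup W_g)$ define
$$\nu_g(cc'w_i)=\delta(c,c'),\qquad \nu_g(cw_iw_j)=\delta(c,d_{ij})+\lambda_{ij},\qquad \nu_g(w_iw_jw_k)=\lambda_{ij}+\lambda_{ik}+\lambda_{jk}.$$

Contracting $w_i$ gives, up to rescaling, the valuation $\delta$ with each $w_j$ a parallel copy of $d_{ij}$. Contracting $y\in C$ gives, up to rescaling, a function $u_{g,y}$ which is $0$ between the parallel class $C-y$ and $W_g$, and satisfies
$$u_{g,y}(w_iw_j)=\delta(y,d_{ij})+\delta(d_{ik},d_{jk}).$$
On each triple in $W_g$, its values are the three sums of $\delta$ on $y,d_{ij},d_{ik},d_{jk}$, so their maximum occurs at least twice. This ultrametric condition makes $u_{g,y}$ a valuation. Hence $\nu_g$ is a valuation.

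We define $\sigma$ on each rank two contraction $M/J$, with $J$ independent, ignoring loops.

* If $J$ meets every $W_g$, then $M/J$ is $C$ with parallel elements added, and we use $T_0$.
* If $J$ misses only $W_g$, then it spans exactly one point $y\in C$. Here $M/J$ is $M_g/y$ with the class $C-y$ enlarged, and we use $u_{g,y}$.
* Otherwise $M/J$ has two parallel classes, and all its diagonals are tight.

To prove admissibility, it suffices to find a valuation inducing $\sigma$ on each rank three contraction $M/S$, with $S$ independent.

* If $S$ misses only $W_g$, then $M/S$ is $M_g$ with parallel elements added, and we use $\nu_g$.
* If $S$ misses exactly $W_g$ and $W_h$, then it spans one point $y\in C$. A base with two elements in $W_g$ gets their value under $u_{g,y}$, and likewise for $W_h$. All other bases get the value $0$.
* If $S$ misses three of the sets, we use the zero valuation.

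In each case, contracting one more element gives the prescribed diagonals. So $\sigma$ is admissible. It omits some diagonals because $T_0$ is not a star. By Theorem 1, $P(M)$ is decomposable.

(*Rigidity*) Let $\nu$ be a valuation of $M$. For each $g$, the differences
$$\nu(Xw_i)-\nu(Xw_j)\qquad\text{and}\qquad\mu_{ij}=\nu(X'w_iw_j)-\nu(X'w_id_{ij})$$
do not depend on the base $X$ of $E\setminus W_g$ or on the base $X'$ of $M/\{w_i,w_j,d_{ij}\}$. Indeed, a single exchange in $X$ or $X'$ gives a quartet with exactly two diagonals.

Rescale so that the first differences all vanish. Then $\mu_{ij}=\mu_{ji}$, as we see by taking $X'$ disjoint from $W_g$. Moreover, the value $\delta(c,c')$ of $\nu$ on $c,c'\in C$ together with one element of each $W_g$ does not depend on the elements chosen. This $\delta$ is a valuation of $U_{2,6}$. Let $T$ be its tree.

Fix $g$, and let $S$ consist of one element from each of the other three sets. Then
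$$A_l:=\nu(Sw_iw_jw_k)=\delta(d_{ij},d_{ik})+\mu_{ij}+\mu_{ik}.\tag{2}$$
Put $s_{ij}=\mu_{ij}-\mu_{kl}+\frac12(A_i+A_j-A_k-A_l)$. We have $s_{ij}+s_{kl}=0$, and (2) gives
$$\delta(d_{kl},d_{jl})=\delta(d_{ij},d_{ik})+s_{ij}+s_{ik}.$$
So $\iota_g$ changes $\delta$ on $D_g$ only by a rescaling. By Lemma 7, $T$ is a star, and we may rescale $C$ so that $\delta=0$.

Now (2) shows that, for each $g$, all $\mu_{ij}$ have a common value $\mu_g$. Replacing pairs $w_iw_j$ by $w_id_{ij}$ repeatedly, we obtain
$$\nu(B)=\sum_g\mu_g\,(|B\cap W_g|-1)$$
for every base $B$. Thus $\nu$ is affine, and $M$ is rigid. □

We do not know whether such an example exists over $GF(4)$. By Theorem 2 there is none over $GF(2)$ or $GF(3)$.

It was conjectured in [15] that finite projective spaces are indecomposable. Brandt and Speyer [4] observed that they are rigid, by a result of Dress and Wenzel [7]. In view of Theorem 3, nonregular decompositions need a separate argument.

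**Corollary 3.** *If $M$ is a finite projective geometry of rank at least three, then $P(M)$ is indecomposable.*

*Proof.* Every octahedron lies in a minor that is a finite projective plane, so we may assume that $r=3$. A decomposition gives a tree on the lines through each point $y$, and hence a tree on each line $\ell$ not containing $y$. This tree does not depend on $y$, since two points $y,y'\notin\ell$ are in series in $M|(\ell\cup\{y,y'\})$. So perspectivities are isomorphisms of these trees.

The projectivities of a line act doubly transitively on it. A finite tree with an inner edge has a pair of leaves with a common neighbour and a pair without one. Hence all the trees are stars, all diagonals are tight, and the decomposition is trivial by Theorem 1. □
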